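\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue}

\title{Semistability at Infinity of Ascending HNN Extensions and of Groups without Free Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{$\Box$\par\addvspace{12pt}}
\newcommand{\Fol}{\mbox{\rm F\o l}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\maketitle

\begin{abstract}
Suppose $G$ is a finitely presented ascending HNN extension of a finitely generated group $A$. Such groups have long been candidates for a counterexample to the conjecture that finitely presented groups are semistable at infinity. We prove that if $G$ is a counterexample and the finite subgroups of $A$ have bounded order, then either $A$ contains both a non-abelian free group and a Morse element, or $A$ is amenable and its F\o lner function outgrows every iterated exponential. Nothing is assumed about the relations of $A$ or the depth of the extension.

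It follows that a finitely presented group with bounded torsion and no non-abelian free subgroup, which virtually maps onto $\mathbb Z$, is semistable unless it is amenable with such a F\o lner function. With no restriction on torsion, we show that finitely presented amenable groups of finite Assouad--Nagata dimension are semistable.
\end{abstract}

\section{Introduction}\label{Intro}

We prove the following alternative. Here $\exp_k$ is the $k$-fold iterate of the exponential function, $\Fol_A$ is the F\o lner function of $A$, and a group has {\it bounded torsion} if its finite subgroups have bounded order.

\begin{theorem}\label{main}
Suppose:

1) The group $A$ is finitely generated and has bounded torsion, and $\phi:A\to A$ is a monomorphism.

2) The group $G=\langle A,t\mid t^{-1}at=\phi(a),\ a\in A\rangle$ is finitely presented.

3) The group $G$ is not semistable at infinity.

\noindent Then one of the following holds:

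(I) The group $A$ contains a free group of rank two and a Morse element.

(II) The group $A$ is amenable of exponential growth, none of its Cayley graphs is Liouville, and for every $k$ we have $\Fol_A(n)\geq \exp_k(n)$ for all large $n$.
\end{theorem}

If torsion is unrestricted we obtain a weaker bound.

\begin{theorem}\label{torsion}
Suppose $G$ is a finitely presented ascending HNN extension of a finitely generated amenable group $A$. If there is a $k$ such that $\Fol_A(n)\leq \exp(n^k)$ for infinitely many $n$, then $G$ is semistable at infinity.
\end{theorem}

\begin{corollary}\label{free}
Suppose $G$ is finitely presented and a subgroup of finite index in $G$ maps onto $\mathbb Z$. Then $G$ is semistable at infinity in each of these cases:

1) $G$ has bounded torsion, is non-amenable and has no non-abelian free subgroup.

2) $G$ has bounded torsion, is amenable and $\Fol_G\leq \exp_k$ for some $k$.

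3) $G$ is amenable and $\Fol_G(n)\leq\exp(n^k)$ for some $k$ and all large $n$.
\end{corollary}

\begin{corollary}\label{AN}
Finitely presented amenable groups of finite Assouad--Nagata dimension are semistable at infinity.
\end{corollary}

\begin{corollary}\label{relhyp}
Suppose the finitely presented group $G$ is hyperbolic relative to finitely many subgroups, each as in Corollary \ref{free} or Corollary \ref{AN}. Then $G$ is semistable at infinity.
\end{corollary}

In all of these cases $H^2(G,\mathbb ZG)$ is free abelian, by \cite{GM85}.

R. Geoghegan conjectured in 1979 that every finitely presented group is semistable at infinity (see \cite{Gui}, \cite{Man}). For a hyperbolic group, semistability follows from local connectivity of the boundary, by way of \cite{BM91}. M. Haulmark and M. Mihalik studied linear connectivity, a metric form of local connectivity, for boundaries of relatively hyperbolic groups in \cite{HM19}. In \cite{HM21} they reduced the conjecture for relatively hyperbolic groups to the conjecture for their peripheral subgroups. A peripheral subgroup has a single point as its limit set, so it must be studied by other means. Groups without free subgroups are basic examples, since those that are not virtually cyclic admit no proper relatively hyperbolic structure. If such a group is finitely presented and maps onto $\mathbb Z$, it is an ascending HNN extension of a finitely generated group.

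Ascending HNN extensions of finitely generated groups have been proposed as a source of counterexamples since the early 1980's (\cite{Man}, \S 2.4.10). Semistability was known when $A$ is finitely presented \cite{M85}, when $A$ is semistable as a finitely generated group \cite{M86}, when $\phi(A)$ has finite index in $A$ \cite{CM14}, and when the extension has bounded depth (\cite{M17}, based on \cite{GGM}). Extensions of unbounded depth exist \cite{M17}, and the lamplighter group is not semistable \cite{M25}. Our results depend only on the group $A$, and hold for every $\phi$ that gives a finitely presented extension. For instance, Theorem \ref{main} gives semistability if $A$ is torsion free and is solvable, or of subexponential growth, or non-amenable and satisfies a law, or non-amenable and has no Morse element. We do not settle the conjecture for all ascending HNN extensions, and we do not know whether $(I)$ or $(II)$ occurs for a non-semistable $G$.

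The proof takes place in the Cayley graph of $A$. A failure of semistability gives long sequences of finite ``cuts" in this graph, each obtained by pulling the previous one back under $\phi$. The sizes of these cuts are positive integers, so they cannot keep decreasing. Hence some cut is no larger than its pull-back. A limit of such cuts is a $\phi(A)$-invariant pseudo-metric $d$ on $A$ for which the quotient graph has finite total length, and yet $\phi(A)$ has infinite diameter. If $A$ is non-amenable, then $d$ grows linearly on $\phi(A)$ and we obtain $(I)$. If $A$ is amenable, then $d$ forces F\o lner sets to have very large diameter and we obtain $(II)$.

The corollaries are derived from the two theorems in \S\ref{Known}. Definitions and a lemma on F\o lner sets are collected in \S\ref{Prelim}. Cuts are constructed in \S\ref{Cuts}, and the pseudo-metric in \S\ref{Metric}. Non-amenable base groups are treated in \S\ref{NonAm} and amenable ones in \S\ref{Am}. The two theorems are assembled in \S\ref{Proof}, and \S\ref{Quest} records what remains open.

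\section{Connections to Known Splittings and Semistability Results}\label{Known}

We use four results from the literature.

\begin{theorem}[\cite{BS78}]\label{BS}
A finitely presented group that maps onto $\mathbb Z$ and has no non-abelian free subgroup is an ascending HNN extension of a finitely generated group.
\end{theorem}

\begin{theorem}[\cite{CM14}]\label{CM}
If $A$ is finitely generated and $\phi:A\to A$ is a monomorphism with image of finite index, then the resulting ascending HNN extension is semistable at infinity.
\end{theorem}

\begin{theorem}[\cite{HM21}, Theorem 1.5]\label{HM}
If a finitely presented group is hyperbolic relative to finitely many finitely generated subgroups, each semistable at infinity, then it is semistable at infinity.
\end{theorem}

\begin{theorem}\label{EM}
Suppose $G$ is an infinite, finitely generated, amenable group of finite Assouad--Nagata dimension. Then $\Fol_G$ grows at most exponentially {\rm \cite{N07}}, and a subgroup of finite index in $G$ maps onto $\mathbb Z$ {\rm (\cite{EM}, Theorem A, together with \cite{S04})}.
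\end{theorem}

\begin{proof} (of Corollaries \ref{free}, \ref{AN} and \ref{relhyp})
Let $G$ be as in Corollary \ref{free}, and let $G_0$ be a subgroup of finite index that maps onto $\mathbb Z$. The groups $G$ and $G_0$ act freely and cocompactly on the same simply connected complex, so it is enough to consider $G_0$. In all three cases Theorem \ref{BS} expresses $G_0$ as an ascending HNN extension of a finitely generated group $A$, and $A$ is amenable if and only if $G$ is. In case 1), neither $(I)$ nor $(II)$ can hold. In the other cases $\Fol_A(n)\leq \Fol_G(Cn)$ for a constant $C$ (see \S\ref{Prelim}), so Theorem \ref{main} or Theorem \ref{torsion} applies. Corollary \ref{AN} follows from case 3) and Theorem \ref{EM}. Corollary \ref{relhyp} follows from Theorem \ref{HM}.
\end{proof}

\section{Semistability and F\o lner Functions}\label{Prelim}

\begin{definition}
A finitely presented group is {\rm semistable at infinity} if in its Cayley 2-complex $X$, proper rays that converge to the same end are properly homotopic.
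\end{definition}

When $X$ is 1-ended this is equivalent to the Mittag-Leffler condition (\cite{Geo}, \S 16.1):

\medskip
\noindent (ML) For each finite subcomplex $K$ there is a finite subcomplex $C\supset K$ such that for each finite subcomplex $D\supset C$, the groups $\pi_1(X-C)$ and $\pi_1(X-D)$ have the same image in $\pi_1(X-K)$.
\medskip

Base points are taken far out on a fixed proper ray. It is enough to consider $K$ and $D$ with connected complements.

Let $S$ be a finite generating set for a group $A$. The Cayley graph $\Gamma$ has an edge from $x$ to $xs$ for each $(x,s)\in A\times S$, and $A$ acts freely on the left on vertices and edges. We write $\dist$ for the edge path metric and $|g|=\dist(1,g)$. The graph $\Gamma$ is {\it Liouville} if its bounded harmonic functions are constant. An element $g$ is {\it Morse} if $k\mapsto g^k$ is a quasi-geodesic, and every quasi-geodesic with end points in $\langle g\rangle$ lies in a neighborhood of $\langle g\rangle$ whose radius depends only on the quasi-geodesic constants.

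For finite $\Phi\subset A$, let $\partial \Phi$ be the set of edges with exactly one end point in $\Phi$. Then
$$\Fol_A(n)=\min\{|\Phi| : \Phi\neq\emptyset,\ |\partial\Phi|\leq |\Phi|/n\},$$
and $A$ is amenable if and only if this is finite for all $n$. A change of generators changes the argument by at most a constant factor. If $A$ is a subgroup of $G$ and $S$ is part of the generating set of $G$, then $\Fol_A\leq \Fol_G$, as one sees by intersecting a F\o lner set with the cosets of $A$. Following a word for $g$ one letter at a time gives
\begin{equation}\label{shift}
|\{x\in\Phi: xg\notin\Phi\}|\leq |g|\,|\partial\Phi|.
\end{equation}

The next lemma is the standard ball growing argument (compare \cite{LR99}).

\begin{lemma}\label{ball}
If $A$ is amenable and $n\geq 1$, there is a non-empty set $\Phi_n$ in the ball of radius $r_n=2n\log \Fol_A(n)$ about $1$ such that $|\partial\Phi_n|\leq 5|S||\Phi_n|/n$.
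\end{lemma}

\begin{proof}
Let $\Psi$ realize $\Fol_A(n)$. Choose $y\in\Psi$ and let $N_r$ be the set of points of $\Psi$ within $r$ of $y$. The least $r$ with $|N_{r+1}|\leq (1+\frac1n)|N_r|$ is at most $\log|\Psi|/\log(1+\frac1n)\leq r_n$. At most $2|S||N_r|/n$ edges join $N_r$ to the rest of $\Psi$. Remove $N_r$ and repeat with what is left. This partitions $\Psi$ into sets whose boundaries have total size at most $|\partial\Psi|+4|S||\Psi|/n\leq 5|S||\Psi|/n$. A translate of one of them is as required.
\end{proof}

\section{Cuts in the Base Group}\label{Cuts}

{\it In \S\S\ref{Cuts}--\ref{Am}, $G$ is a finitely presented ascending HNN extension of the finitely generated group $A$, the subgroup $B=\phi(A)$ has infinite index in $A$, and $G$ is not semistable at infinity.}

The generating set $S$ is arbitrary. For each $s\in S$ fix a non-empty word representing $\phi(s)$, and let $L$ be the sum of the lengths of these words. For $a\in A$ and $j\geq 1$, the map $y\mapsto a\phi^j(y)$ extends by means of these words to a proper map $\Gamma\to\Gamma$.

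Given a covering space of a complex, a {\it marking} $\sigma$ chooses a point $\sigma(x)$ in the fiber over each vertex $x$. An edge path from $x$ to $y$ is {\it unbroken} if its lift at $\sigma(x)$ ends at $\sigma(y)$, and is {\it broken} otherwise. A marking of a graph with no broken edge is the same thing as a section. Two sections over a connected graph that agree at one vertex are equal.

\begin{definition}
A {\rm cut} $\xi$ is a covering space of $\Gamma$ (possibly disconnected) with a marking that has only finitely many broken edges. Markings that differ at only finitely many vertices define the same cut. The {\rm size} $\|\xi\|$ is the least number of broken edges among these markings, and $\xi$ is {\rm trivial} if $\|\xi\|=0$. The cut is {\rm $R$-flat} if every lift of every loop of length $\leq R$ is a loop.
\end{definition}

Flat cuts are related to the local separations of graphs studied through coverings in \cite{DJKK}. A cut pulls back to a cut under each of the maps $y\mapsto a\phi^j(y)$, and trivial cuts pull back to trivial cuts. The only consequence of non-semistability that we use is the following.

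\begin{proposition}\label{cuts}
Let $R$ and $j$ be positive integers.

1) There is a non-trivial $R$-flat cut $\xi$ whose pull-back under $\phi^j$ has size at least $\|\xi\|$.

2) There is a non-trivial $R$-flat cut whose pull-back under $y\mapsto a\phi(y)$ is trivial for every $a\in A$.
\end{proposition}

\begin{proof}
The group $G$ has a finite presentation with generators $S\cup\{t\}$, whose relations are $t^{-1}st=\phi(s)$ for $s\in S$ and finitely many relations of $A$. Let $X$ be its Cayley 2-complex. The {\it level} of a vertex is its exponent sum in $t$. Each coset $gA$ spans a copy of $\Gamma$, called a {\it sheet}. The {\it parent} of $gA$ is $gtA$. The children of $gA$ are the sheets $gat^{-1}A$ for $a\in A$. The $t$-edge at $gat^{-1}y$ ends at $ga\phi(y)$, so the $t$-edges and conjugation cells attached along this child form the mapping cylinder of $y\mapsto a\phi(y)$.

As in \cite{M85}, we push cells upward through these cylinders. The {\it cone} of a vertex $x$ is the ray $x,xt,xt^2,\ldots$. The cone of an edge in a sheet is the union of the conjugation cell above it and the cones of the edges at the top of that cell. Given a finite subcomplex $K$, no cell above the top level of $K$ has a cone that meets $K$. By local finiteness, only finitely many cells at any one level have cones that meet $K$.

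Any two sheets have a common ancestor, so the part of $X$ above a given level is connected. Each sheet is infinite, so it contains vertices whose cones miss $K$. It follows that $X$ is 1-ended. Choose $K$, with connected complement, for which (ML) fails. After a translation, all vertices of $K$ have positive level.

Let $D\supset K$ be a finite subcomplex with connected complement. Take the covering of $X-K$ corresponding to the image of $\pi_1(X-D)$. It has a section $\sigma$ over $X-D$, and for $x\in X-D$ the stabilizer of $\sigma(x)$ is the image of $\pi_1(X-D,x)$. On each sheet $\Sigma$ of level $\leq 0$, the covering and $\sigma$ define a cut $\xi_D(\Sigma)$. These cuts have four properties.

\medskip
\noindent (a) {\it For each $D$, only finitely many are non-trivial.} Indeed $\xi_D(\Sigma)$ is trivial if $\Sigma$ misses $D$.

\medskip
\noindent (b) {\it The cuts on the children of $\Sigma$ are the pull-backs of $\xi_D(\Sigma)$ under the maps $y\mapsto a\phi(y)$.} The mapping cylinder misses $K$, so lifting its $t$-edges identifies the two coverings. Only finitely many of these edges meet $D$.

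\medskip
\noindent (c) {\it There is a number $h(R)\geq0$, independent of $D$, such that the cuts at levels $\leq -h(R)$ are $R$-flat.} Up to translation $\Gamma$ has finitely many loops of length $\leq R$. Each bounds a disk in $X$, and we let $h(R)$ bound the number of levels by which these disks rise.

\medskip
\noindent (d) {\it There is a number $M_k$, independent of $D$, that bounds the sizes of the cuts at level $-k$.} If the cone of a vertex $x$ misses $K$, define $\sigma^+(x)$ by lifting this ray backward from $\sigma(xt^N)$, for $N$ large. Then $\sigma^+=\sigma$ at all but finitely many vertices of level $\geq -k$. If the cone of an edge misses $K$, the edge is unbroken for $\sigma^+$, because the cone gives a homotopy in $X-K$ to a path above $D$. Let $M_k$ be the number of edges at level $-k$ whose cones meet $K$.

\begin{claim}\label{deep}
For each $k\geq 0$ there are a subcomplex $D$ and a sheet $\Sigma$ of level $\leq -k$ such that $\xi_D(\Sigma)$ is non-trivial.
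\end{claim}

\begin{proof}
Suppose this fails for $k$, and let $D$ be arbitrary. Each sheet of level $\leq -k$ has a unique section $\tau$ that agrees with $\sigma$ at all but finitely many vertices. By (b) and uniqueness, the $t$-edges between these sheets are unbroken for $\tau$. Let $\sigma'$ be $\tau$ at levels $\leq -k$ and $\sigma^+$, where defined, at levels $>-k$. Then $\sigma'=\sigma$ outside a finite set.

Let $Y$ be the graph of those cells at level $-k$ whose cones miss $K$. Only finitely many vertices at this level lie outside the infinite components of $Y$. On an infinite component, $\tau$ and $\sigma^+$ are sections that agree somewhere, so they are equal. The $t$-edges that leave such a component upward are therefore unbroken for $\sigma'$. Thus $\sigma'$ is defined and has no broken edge outside a finite set of cells {\it that depends only on $K$ and $k$}. A section over the boundary of a 2-cell of $X-K$ extends over the cell. Hence $\sigma'$ gives a section over $X-C$, for a finite subcomplex $C\supset K$ independent of $D$. If $x$ is far out on the base ray, $\pi_1(X-C,x)$ fixes $\sigma'(x)=\sigma(x)$, and so its image lies in that of $\pi_1(X-D,x)$. This contradicts the choice of $K$.
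\end{proof}

Let $k=h(R)$ and $n=k+jM_k$. By Claim \ref{deep} and (b), for some $D$ there are sheets $\Sigma_k,\Sigma_{k+1},\ldots,\Sigma_n$ with non-trivial cuts, where $\Sigma_i$ has level $-i$ and is the parent of $\Sigma_{i+1}$. Let $m_i$ be the size of the cut on $\Sigma_i$. The $M_k+1$ positive integers $m_k,m_{k+j},\ldots,m_n$ begin with a number $\leq M_k$, so $m_i\leq m_{i+j}$ for some $i$. A translate of $\xi_D(\Sigma_i)$ satisfies 1). By (a) there is a lowest sheet with a non-trivial cut, and that cut satisfies 2).
\end{proof}

\begin{lemma}\label{mal}
If $A$ has bounded torsion, then $B\cap sBs^{-1}$ is finite for some $s\in S$.
\end{lemma}

\begin{proof}
Otherwise, by bounded torsion, each $B\cap sBs^{-1}$ contains a finite set $Z_s$ that generates an infinite group. For $z\in Z_s$, write $z$ and $z'=s^{-1}zs$ as products of the words $\phi(S)^{\pm1}$. Let $R$ bound the lengths of the loops $zs(z')^{-1}s^{-1}$, and take a cut as in Proposition \ref{cuts} 2).

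Only finitely many of the paths labeled by the words $\phi(S)$ are broken. The pull-back to each coset $aB$ is trivial, and the cosets are disjoint. So we may change the marking at finitely many vertices to make all such paths unbroken. By flatness, for $z\in Z_s$ the edge $(x,s)$ is then broken if and only if the edge $(xz,s)$ is broken. Since $\langle Z_s\rangle$ is infinite and only finitely many edges are broken, none is. This is impossible, as the cut is non-trivial.
\end{proof}

\section{Summable Pseudo-metrics}\label{Metric}

\begin{definition}
Let $P$ be a subgroup of $A$. A pseudo-metric $d$ on $A$ is {\rm $P$-summable} if it is invariant under left multiplication by $P$ and
$$\sum_{x\in P\backslash A}\ \sum_{s\in S}d(x,xs)\leq 1.$$
For a coset $v=aP$ define $d_v(x,y)=d(a^{-1}x,a^{-1}y)$.
\end{definition}

The $d_v$-lengths of any one edge of $\Gamma$, as $v$ varies, sum to at most $1$. Consequently
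\begin{equation}\label{sum}
\sum_{v\in A/P}d_v(x,y)\leq \dist(x,y),\qquad\text{or equivalently}\qquad \sum_{x\in P\backslash A}d(x,xg)\leq |g|.
\end{equation}
More generally, if $T$ is a connected subgraph of $\Gamma$ containing $1,x_1,\ldots,x_m$, and $v_1,\ldots,v_m$ are distinct cosets, then
\begin{equation}\label{tree}
\sum_{i=1}^m d_{v_i}(1,x_i)\leq \text{the number of edges of }T.
\end{equation}

\begin{theorem}\label{pseudo}
Let $j\geq 1$ and $P=\phi^j(A)$. There is a $P$-summable pseudo-metric $d$ on $A$ with the following properties.

1) If $A$ is amenable, $d$ is unbounded on $P$.

2) If $A$ is non-amenable, there is $c>0$ such that for every $n$ some $y\in A$ has $|y|\leq 2n$ and $d(1,\phi^j(y))\geq cn$.
\end{theorem}

\begin{proof}
Write $\psi=\phi^j$. For each $R$ choose a cut $\xi_R$ as in Proposition \ref{cuts} 1), and a marking with exactly $m_R=\|\xi_R\|$ broken edges. Fix $x,y\in A$ and a path between them. Let $m_R\,d_R(x,y)$ be the number of $p\in P$ for which the $p$-translate of this path is broken. By flatness, any two choices of path give the same number once $R$ is large. The function $d_R$ is then symmetric and $P$-invariant, and satisfies any given triangle inequality for large $R$. Counting the broken edges by $P$-orbits gives
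$$\sum_{x\in P\backslash A}\sum_{s\in S}d_R(x,xs)=1.$$
In particular $d_R(x,y)\leq\dist(x,y)$ for large $R$. Pass to a subsequence along which $d_R$ converges pointwise. The limit $d$ is $P$-summable.

For the rest of the proof we work with the pull-back of $\xi_R$ under $\psi$ and its pulled back marking $\sigma$. We have two facts.

\medskip
\noindent $(\ast)$ Every marking that differs from $\sigma$ at finitely many vertices has at least $m_R$ broken edges.

\medskip
\noindent $(\ast\ast)$ Given a path from $f$ to $f'$, for large $R$ exactly $m_R\,d_R(\psi(f),\psi(f'))$ of its $A$-translates are broken for $\sigma$.

\medskip
\noindent {\bf Part 1.} Suppose $A$ is amenable and $d\leq M$ on $P$. Choose $\epsilon>0$ with $\epsilon|S|(M+1)<1$, and a finite non-empty set $F$ with $|F\triangle sF|\leq\epsilon|F|$ for all $s\in S$. Take $R$ large compared to $F$.

Give the elements of $A$ independent labels, uniformly distributed in $[0,1]$. Let $\pi(x)$ be the element of $xF$ with the least label. Define $\sigma'(x)$ by lifting a geodesic from $\pi(x)$ to $x$, starting at $\sigma(\pi(x))$. Then $\sigma'=\sigma$ outside a bounded neighborhood of the broken edges. By flatness, the edge $(x,s)$ is broken for $\sigma'$ exactly when a geodesic from $\pi(x)$ to $\pi(xs)$ is broken for $\sigma$.

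The distribution of the pair $(f,f')=(x^{-1}\pi(x),x^{-1}\pi(xs))\in F\times sF$ does not depend on $x$, and $f\neq f'$ with probability $|F\triangle sF|/|F\cup sF|\leq\epsilon$. For large $R$ we have $d_R(\psi(f),\psi(f'))\leq M+1$ for all these pairs. By $(\ast\ast)$, the expected number of broken edges for $\sigma'$ is at most $\epsilon|S|(M+1)m_R<m_R$. This contradicts $(\ast)$.

\medskip
\noindent {\bf Part 2.} We adapt the familiar argument by which a spectral gap makes cocycles grow along a random walk. Since $A$ is non-amenable, Kesten's criterion (see \cite{LP}, Chapter 6) gives $\lambda>0$ such that every finitely supported $\delta:A\to\mathbb R$ satisfies
\begin{equation}\label{gap}
\sum_x\delta(x)^2\leq\lambda\sum_{x,s}(\delta(x)-\delta(xs))^2.
\end{equation}
Fix $n\geq1$ and take $R$ large. Let $h$ and $h'$ range over the list of $N=2|S|+1$ letters $1,s,s^{-1}$ $(s\in S)$. Define probability vectors $u_k(x)$ on the fiber over $x$: $u_0(x)$ is the unit mass at $\sigma(x)$, and
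$$u_{k+1}(x)=\frac1N\sum_h u_k(xh).$$
Here and below the fiber over $xh$ is identified with the fiber over $x$ by lifting the edge between them. Using the $\ell^2$ norm, let
$$\delta_k(x)=1-\|u_k(x)\|_2^2,\qquad D_k=\sum_x\delta_k(x),\qquad E_k=\sum_{x,s}\|u_k(x)-u_k(xs)\|_2^2.$$
These sums have finitely many non-zero terms. We have $D_0=0$ and
\begin{align*}
D_{k+1}-D_k&=\sum_x\Big(\frac1N\sum_h\|u_k(xh)\|_2^2-\|u_{k+1}(x)\|_2^2\Big)\\
&=\frac1{2N^2}\sum_x\sum_{h,h'}\|u_k(xh)-u_k(xh')\|_2^2\ \geq\ \frac{E_k}{N^2}.
\end{align*}
So $E_k\leq N^2D_n/n$ for some $k<n$.

Since $|\delta_k(x)-\delta_k(xs)|\leq 2\|u_k(x)-u_k(xs)\|_2$, inequality (\ref{gap}) shows that at most $64\lambda E_k$ vertices have $\delta_k\geq\frac14$. At any other vertex $x$, some point of the fiber has $u_k(x)$-mass $>\frac34$. Call that point $\sigma'(x)$, and let $\sigma'=\sigma$ at the exceptional vertices. Then $\sigma'=\sigma$ outside a finite set. A broken edge for $\sigma'$ either has an exceptional end point or contributes at least $\frac14$ to $E_k$. By $(\ast)$,
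$$m_R\leq (128\lambda|S|+4)E_k,\qquad\text{so}\qquad D_n\geq cn\,m_R,\quad\text{where } c^{-1}=N^2(128\lambda|S|+4).$$

Let $W$ and $W'$ be independent random words of length $n$ in the $N$ letters. Then $\delta_n(x)$ is the probability that the path from $xW$ through $x$ to $xW'$ is broken for $\sigma$. By $(\ast\ast)$, $D_n/m_R$ is the expectation of $d_R(\psi(W),\psi(W'))$. Letting $R\to\infty$, we find values of $W$ and $W'$ with $d(\psi(W),\psi(W'))\geq cn$. Let $y=W^{-1}W'$.
\end{proof}

\section{Non-amenable Base Groups}\label{NonAm}

In this section $A$ is non-amenable and its finite subgroups have order $\leq\kappa$. Let $d$ and $c$ be given by Theorem \ref{pseudo} with $j=1$, and let $s$ be given by Lemma \ref{mal}. Two left cosets of $B$ are {\it transverse} if their stabilizers in $A$ have finite intersection. Thus $xB$ and $xs^{\pm1}B$ are transverse for every $x$.

Let $\epsilon(r)$ be the total $d$-length of the $B$-orbits of edges at distance $>r$ from $B$. Then $\epsilon(r)\to0$, and for every path $\alpha$ from $x$ to $y$,
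\begin{equation}\label{tail}
\sum_{v:\ \dist(v,\alpha)>r}d_v(x,y)\leq\epsilon(r)\,\text{length}(\alpha).
\end{equation}
Fix $r$ with $L\epsilon(r)\leq c/64$. Two cosets are {\it close} if they are not transverse or are at distance $\leq r+L$. Let $C_0=\kappa L$ and $C_1=2C_0+r+L$.

\begin{lemma}\label{diam}
If $u$ is transverse to $v$, the $d_v$-diameter of $u$ is at most $C_0$. If $u$ and $u'$ are close and both are transverse to $v$, the $d_v$-diameter of $u\cup u'$ is at most $C_1$.
\end{lemma}

\begin{proof}
We may assume $v=B$. If $x$ and $bx$ both lie in $u$, then $b$ stabilizes $u$. So $u$ meets each orbit $Bx$ in at most $\kappa$ points. Any two points of $u$ are joined by a sequence of distinct points of $u$ with steps in $\phi(S)^{\pm1}$. By (\ref{sum}) their $d$-distance is at most
$$\sum_{x\in u}\sum_{s'\in S}d(x,x\phi(s'))\leq\kappa L.$$
For the second statement it is enough to find points of $u$ and $u'$ at $d$-distance $\leq r+L$. If $\dist(u,u')\leq r+L$ this follows from (\ref{sum}). Otherwise the common stabilizer $H$ of $u$ and $u'$ is infinite. Choose $x\in u$ and $xg\in u'$. The points $hx$, for $h\in H$, lie in infinitely many $B$-orbits. By (\ref{sum}), $d(hx,hxg)\leq 1$ for some $h\in H$.
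\end{proof}

Fix $n$ with $cn/32\geq C_1+2C_0+2$, and let $y$ be as in Theorem \ref{pseudo} 2). As $y'$ runs through the prefixes of a geodesic word for $y$, the number $d(1,\phi(y'))$ changes by at most $L$ at each step. For $i=1,2,3,4$ let $\beta_i=\phi(y')$ for the first prefix at which this number is $\geq (i-1)cn/3$. Then for $i\neq i'$,
\begin{equation}\label{corner}
d(\beta_i,\beta_{i'})\geq cn/3-L\geq cn/4,
\end{equation}
and $\beta_i^{-1}\beta_{i'}$ is a product of at most $2n$ of the words $\phi(S)^{\pm1}$.

A {\it chain} is a sequence $\ldots,p_l,q_l,p_{l+1},q_{l+1},\ldots$ in $A$ such that $p_{l+1}=q_ls^{\pm1}$ and each $p_l^{-1}q_l$ has the form $\beta_i^{-1}\beta_{i'}$ with $i\neq i'$. A finite chain begins with a point $q_l$ and ends with a point $p_l$. Write $v_l$ for the coset of $B$ containing $p_l$ and $q_l$. Consecutive cosets are transverse, and $d_{v_l}(p_l,q_l)\geq cn/4$ by (\ref{corner}). The points $p_l$ and $q_l$ are joined by a path of length $\leq 2nL$ within $L$ of $v_l$. So by (\ref{tail}),
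\begin{equation}\label{far}
\sum_{v\text{ not close to }v_l}d_v(p_l,q_l)\leq cn/32.
\end{equation}

\begin{lemma}\label{chain}
In a chain, $v_a$ and $v_b$ are not close if $b-a\geq 2$.
\end{lemma}

\begin{proof}
Take a close pair with $b-a\geq2$ least, and let $m=b-a-1$. For $a<l<b$, the coset $v_l$ is transverse to every other coset among $v_a,\ldots,v_b$, and is not close to any of them except perhaps $v_{l-1}$ and $v_{l+1}$. In particular these $m$ cosets are distinct. By Lemma \ref{diam}, $d_{v_l}(q_a,p_b)\leq C_1$. The triangle inequality gives
$$\frac{cn}4\leq d_{v_l}(p_l,q_l)\leq C_1+\sum_{a\leq k<b}d_{v_l}(q_k,p_{k+1})+\sum_{a<k<b,\ k\neq l}d_{v_l}(p_k,q_k).$$
Sum over $l$. By (\ref{sum}), each $k$ in the first sum contributes at most $1$. By Lemma \ref{diam} and (\ref{far}), each $k$ in the second contributes at most $2C_0+cn/32$. Hence
$$m\,\frac{cn}4\leq mC_1+(m+1)+m\Big(2C_0+\frac{cn}{32}\Big)\leq m\,\frac{cn}{16},$$
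a contradiction.
\end{proof}

\begin{theorem}\label{nonam}
The elements $g=\beta_1s\beta_2^{-1}$ and $g'=\beta_3s\beta_4^{-1}$ freely generate a free group, and $g$ is Morse.
\end{theorem}

\begin{proof}
A reduced word of length $m\geq1$ in $g$ and $g'$ traces a chain with $v_0=B$ whose last coset $v_m$ contains the value of the word. The cosets $v_0$ and $v_m$ are transverse, by Lemma \ref{chain} if $m\geq2$. So the word is non-trivial.

Now consider the bi-infinite chain $p_l=g^l\beta_2$, $q_l=g^l\beta_1$, $v_l=g^lB$. Its cosets are pairwise transverse. By $g$-invariance and the estimates just used,
\begin{align*}
\sum_{l\neq0}d_{v_0}(p_l,q_l)+\sum_l d_{v_0}(q_l,p_{l+1})&=\sum_{l\neq0}d_{v_l}(p_0,q_0)+\sum_l d_{v_l}(q_0,p_1)\\
&\leq 2C_0+\frac{cn}{32}+1\leq\frac{cn}{16}.
\end{align*}
Therefore $d_{v_l}(p_a,p_l)\leq cn/16$ for $a\leq l$, and
\begin{equation}\label{across}
d_{v_l}(p_a,p_b)\geq 3cn/16\qquad\text{for } a\leq l<b.
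\end{equation}
Let $f_l(z)$ be the point of $[0,1]$ nearest to $d_{v_l}(p_l,z)-cn/16$. Then $f_l(p_a)$ is $0$ for $a\leq l$ and $1$ for $a>l$. By (\ref{sum}), the function
$$f(z)=\sum_l\big(f_l(z)-f_l(p_0)\big)$$
is well defined and 1-Lipschitz, and $f(p_a)=a$. In particular the powers of $g$ form a quasi-geodesic.

\begin{claim}\label{contract}
For each integer $\mu\geq1$ there is $\rho$ such that $f$ varies by at most $2$ along any path of length $\leq\mu$ that begins at distance $>\rho$ from $\{p_l\}$.
\end{claim}

\begin{proof}
Let $z\in v_0$ and $z'\in v_b$. For $0<l<b$, inequality (\ref{across}) and Lemma \ref{diam} give $d_{v_l}(z,z')\geq 3cn/16-2C_0\geq1$. So $\dist(v_0,v_b)\geq b-1$ by (\ref{sum}). Also, bounded neighborhoods of transverse cosets $u,v$ have finite intersection: for fixed $h,h'\in A$, any two points $z$ with $zh\in u$ and $zh'\in v$ differ by an element of the common stabilizer.

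Choose $r'$ with $\epsilon(r')\leq1/\mu$. By these two observations, the points that are within $r'+\mu$ of two different $v_l$ fall into finitely many $\langle g\rangle$-orbits. So they lie within some $\rho$ of $\{p_l\}$. A path as in the claim comes within $r'$ of at most one $v_l$. That coset changes $f$ by at most $1$, and by (\ref{tail}) all the others together change it by at most $1$.
\end{proof}

Let $\alpha$ be an edge path with end points in $\{p_l\}$ in which every subpath, from $z$ to $z'$ say, has length $\leq Q\dist(z,z')+Q$. Let $\Lambda=\dist(p_0,p_1)$, choose an integer $\mu\geq4Q\Lambda$, and take $\rho$ from the claim. Consider a maximal subpath at distance $>\rho$ from $\{p_l\}$. Say it has length $\ell$ and its ends are within $\rho+1$ of $p_a$ and $p_b$. Evaluating $f$ gives $|b-a|\leq 2\rho+4+2\ell/\mu$. Hence
$$\ell\leq Q(2\rho+2+\Lambda|b-a|)+Q\leq Q\big(2\rho+3+\Lambda(2\rho+4)\big)+\ell/2.$$
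So $\ell$ is bounded in terms of $Q$, and $g$ is Morse.
\end{proof}

\section{Amenable Base Groups}\label{Am}

In this section $A$ is amenable. Given $j$, let $P=\phi^j(A)$ and let $d$ be the pseudo-metric of Theorem \ref{pseudo}, which is unbounded on $P$. The functions $d_v(1,x)$ behave like the lamps of a wreath product, and the estimates below are modeled on those known for wreath products (\cite{KV83}, \cite{E03}).

\begin{lemma}\label{typical}
For each $\Theta>0$ there is $\ell$ with the following property. If $g$ is a shortest element of $gP$ and $\Phi\subset A$ is finite, then
$$|\{x\in\Phi: d_{xgP}(1,x)<\Theta\}|\leq\frac{|\Phi|}8+(2|g|+\ell)\,|\partial\Phi|.$$
\end{lemma}

\begin{proof}
Choose $b_1,\ldots,b_8\in P$ at pairwise $d$-distance $\geq2\Theta+2$, and let $\ell=\max|b_i|$. Since $\dist(P,g^{-1})=|g|$, the edges of a geodesic from $1$ to $g^{-1}$ lie in distinct $P$-orbits. So $d(1,g^{-1})\leq1$.

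Let $h_i=gb_ig^{-1}$ and $Z=\{x\in A: d_{xgP}(1,x)<\Theta\}$. For any $x$, the cosets $xh_igP$ all equal $v=xgP$, and for $i\neq i'$,
$$d_v(xh_i,xh_{i'})=d(b_ig^{-1},b_{i'}g^{-1})\geq2\Theta.$$
So at most one of the eight points $xh_i$ lies in $Z$, and $\sum_i|Z\cap\Phi h_i|\leq|\Phi|$. By (\ref{shift}), $|Z\cap\Phi|\leq|Z\cap\Phi h_i|+|h_i||\partial\Phi|$. Average over $i$.
\end{proof}

\begin{lemma}\label{growth}
At least $m^j$ left cosets of $\phi^j(A)$ meet the ball of radius $jL^jm$ about $1$.
\end{lemma}

\begin{proof}
Since $B$ has infinite index, there is a set $T$ of $m$ elements of length $\leq m$ in distinct left cosets of $B$. The products $g_1\phi(g_2)\cdots\phi^{j-1}(g_j)$, with $g_i\in T$, lie in distinct left cosets of $\phi^j(A)$.
\end{proof}

\begin{theorem}\label{poly}
For every $k$ we have $\Fol_A(n)>\exp(n^k)$ for all large $n$.
\end{theorem}

\begin{proof}
Let $j=k+2$, and let $\Phi_n$ and $r_n$ be as in Lemma \ref{ball}. Let $T_n$ contain one shortest element from each left coset of $P$ that meets the ball of radius $n/(50|S|)$. By Lemma \ref{growth} there is $c'>0$ such that $|T_n|\geq c'n^j$ for large $n$.

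Apply Lemma \ref{typical} with $\Theta=1$. For $g\in T_n$, the proportion of $x\in\Phi_n$ with $d_{xgP}(1,x)<1$ is at most $\frac18+\frac15+5|S|\ell/n$. This is less than $\frac12$ for large $n$. So some $x\in\Phi_n$ has $d_{xgP}(1,x)\geq1$ for at least half of the $g\in T_n$. The cosets $xgP$ are distinct, so (\ref{sum}) gives
$$\tfrac12c'n^{k+2}\leq|x|\leq r_n=2n\log\Fol_A(n).$$
\end{proof}

For the rest of the section, finite subgroups of $A$ have order $\leq\kappa$, $j=1$, and $s$ is as in Lemma \ref{mal}. Note that $s\notin B$, so $s$ is a shortest element of $sB$.

\begin{theorem}\label{tower}
For every $k$ we have $\Fol_A(n)\geq\exp_k(n)$ for all large $n$.
\end{theorem}

\begin{proof}
Let $C=20L|S|$, $\Theta=2\kappa(L+1)$ and $\Phi=\Phi_{Cn}$. Call $x\in\Phi$ {\it good} if $d_{xsB}(1,x)\geq\Theta$. By Lemma \ref{typical}, for large $n$ more than $\frac34$ of the points of $\Phi$ are good.

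Join $x$ to $x\phi(s')$ whenever both lie in $\Phi$ and $s'\in S$. The components of the resulting graph have the form $a\phi(Q)$, where $Q$ spans a connected subgraph of $\Gamma$. By (\ref{shift}),
$$\sum_Q|\partial Q|\leq2L|\partial\Phi|\leq\frac{|\Phi|}{2n}.$$
So the components with $|\partial Q|>|Q|/n$ contain fewer than half of the points of $\Phi$. The same is true of the components in which fewer than half of the points are good. Hence there is a component $a\phi(Q)$ with $|Q|\geq\Fol_A(n)$, at least half of whose points are good.

This component and $1$ lie in a connected subgraph of $\Gamma$ with at most $r_{Cn}+L|Q|$ edges. If $x,x'\in aB$ and $xsB=x'sB$, then $x^{-1}x'\in B\cap sBs^{-1}$. So the good points of the component determine at least $|Q|/(2\kappa)$ distinct cosets $xsB$. By (\ref{tree}),
$$(L+1)|Q|=\Theta\,\frac{|Q|}{2\kappa}\leq r_{Cn}+L|Q|.$$
Thus $\Fol_A(n)\leq 2Cn\log\Fol_A(Cn)$ for large $n$. By Theorem \ref{poly} we have $\Fol_A(n)\geq(2Cn)^2$ for large $n$, and then
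\begin{equation}\label{rec}
\Fol_A(Cn)\geq\exp\sqrt{\Fol_A(n)}.
\end{equation}

We show by induction on $k$ that for every $M\geq1$, $\Fol_A(n)\geq\exp_k(Mn)$ for large $n$. The case $k=1$ is contained in Theorem \ref{poly}. For the inductive step let $m=\lfloor n/C\rfloor$, and use the statement for $k$ with the constant $4CM$. Since $\sqrt{\exp_k(2z)}\geq\exp_k(z)$ for $z\geq1$, inequality (\ref{rec}) gives, for large $n$,
$$\Fol_A(n)\geq\Fol_A(Cm)\geq\exp_{k+1}(2CMm)\geq\exp_{k+1}(Mn).$$
\end{proof}

\begin{theorem}\label{liou}
The graph $\Gamma$ is not Liouville.
\end{theorem}

\begin{proof}
By Lemma \ref{growth}, $A$ has superpolynomial growth. So $\Gamma$ is transient, by the theorem of Varopoulos (see \cite{LP}, Chapter 6). The map $y\mapsto Bs^{-1}\phi(y)$ from $\Gamma$ to the Schreier graph $B\backslash\Gamma$ is at most $\kappa$-to-one on vertices and sends edges to paths of length $\leq L$. Both graphs have bounded degree, so each edge of $B\backslash\Gamma$ lies on boundedly many of these paths. Such a map carries a flow of finite energy to a flow of finite energy, so $B\backslash\Gamma$ is transient (\cite{LP}, Chapter 2).

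Let $(W_k)$ be simple random walk on $\Gamma$ starting at $a$. The Green function $\mathcal G$ of the regular graph $B\backslash\Gamma$ is symmetric, so $\mathcal G(Ba,Bx)\leq\mathcal G(Ba,Ba)<\infty$ for all $x$. As $d$ is $B$-summable, $\sum_kd(W_k,W_{k+1})$ has finite expectation. Hence $W_k$ converges almost surely in the complete metric space $\hat A$ determined by $(A,d)$. Let $\nu_a$ be the distribution of the limit.

For each Borel set $Y\subset\hat A$, the function $a\mapsto\nu_a(Y)$ is bounded and harmonic. If $\Gamma$ is Liouville, then $\nu_a=\nu_1$ for all $a$. The group $B$ acts on $\hat A$ by isometries and $b\nu_1=\nu_b$, so $\nu_1$ is $B$-invariant. A ball of measure $>\frac12$ then meets all of its $B$-translates. So $d$ is bounded on $B$, a contradiction.
\end{proof}

\section{The Proofs of the Main Theorems}\label{Proof}

\begin{proof} {\bf (Of Theorems \ref{main} and \ref{torsion})}
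Suppose $G$ is not semistable at infinity. If $A$ were finite, $G$ would be virtually cyclic and hence semistable. So $A$ is infinite, and by Theorem \ref{CM}, $\phi(A)$ has infinite index in $A$. The standing assumptions of \S\ref{Cuts} are therefore satisfied, for every finite generating set of $A$. Theorem \ref{torsion} now follows from Theorem \ref{poly}, whose proof made no assumption on torsion.

Suppose $A$ has bounded torsion. If $A$ is non-amenable, $(I)$ holds by Theorem \ref{nonam}. If $A$ is amenable, Theorem \ref{tower} gives the bound on $\Fol_A$, and Theorem \ref{liou} shows that no Cayley graph of $A$ is Liouville. Cayley graphs of groups of subexponential growth are Liouville (see \cite{KV83}), so $A$ has exponential growth. This is $(II)$.
\end{proof}

\section{The Amenability Question}\label{Quest}

The proof of Theorem \ref{tower} shows that, after a linear change of scale, F\o lner sets in $A$ are exponentially larger than those in the subgroup $\phi(A)\cong A$. This is not by itself contradictory, since a sufficiently fast function can satisfy (\ref{rec}).

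\begin{question}
Is every finitely presented ascending HNN extension of a finitely generated amenable group semistable at infinity?
\end{question}

By Theorems \ref{main} and \ref{BS}, a positive answer would give semistability for every finitely presented group with bounded torsion and no non-abelian free subgroup that virtually maps onto $\mathbb Z$.

\end{document}
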